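\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhel}{d_{\mathrm{H}}}
\newcommand{\Poi}{\mathop{\textnormal{Poi}}\nolimits}
\newcommand{\tr}{\mathop{\textnormal{tr}}\nolimits}
\newcommand{\indic}[1]{\mathbf{1}_{#1}}
\newcommand{\tO}{\widetilde O}

\title{Gaussian Mixtures Are as Hard to Test as to Learn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study identity and closeness testing for mixtures of $k$ Gaussians in $\R^d$. Learning such a mixture to constant total variation distance takes $\widetilde\Theta(kd^2)$ samples~\cite{ABH}. Testing is known to be polynomially cheaper than learning when $k=1$ and when $d=1$, as it is for discrete distributions~\cite{CDVV}.

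We show that these are the only two cases with a polynomial saving. For all $k,d\ge2$, testing requires $\Omega(kd^2/\log^2k)$ samples, even if one mixture is known and the other is either equal to it or at distance $0.9$. For Hellinger distance $\eps$ and $k\ge3$, we show that the sample complexity of both problems is $\widetilde\Theta(kd^2/\eps^2)$. The main tool is a direct sum theorem for arbitrary mixtures. It turns a $\chi^2$ lower bound of $n\ge\log k$ samples for one random component into a lower bound of $\Omega(kn)$ samples for $k$ components.
\end{abstract}

\section{Introduction}

Suppose that we hold independent samples from two unknown members $p,q$ of a family of distributions, and must decide, with probability at least $2/3$, whether $p=q$ or the two are at distance at least $\eps$. This is the \emph{closeness testing} problem for the family. The easier problem in which $p$ is given explicitly is \emph{identity testing}.

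Both problems can be solved by learning the distributions and comparing the results. Much of the interest in distribution testing comes from the fact that one can usually do far better. An arbitrary distribution on $n$ elements takes $\Theta(n/\eps^2)$ samples to learn, while Chan, Diakonikolas, Valiant and Valiant~\cite{CDVV}, sharpening Batu et al.~\cite{BFR}, proved that closeness testing takes $\Theta(\max\{n^{2/3}/\eps^{4/3},n^{1/2}/\eps^2\})$. For continuous or high-dimensional data, a bound in terms of the domain size is of no use and one has to assume a model. The question is then whether the saving over learning survives.

We ask this question for mixtures of $k$ Gaussians in $\R^d$, which have about $kd^2$ parameters. There are two reasons to expect a saving. On the line, identity testing takes about $\sqrt k$ samples instead of $k$. For a single Gaussian, it takes about $d$ samples instead of $d^2$. One might hope to combine these savings, or at least to keep one of them.

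\smallskip
\emph{We prove that both savings disappear as soon as $k\ge2$ and $d\ge2$: up to logarithmic factors, testing a Gaussian mixture at constant distance takes as many samples as learning it.} In Hellinger distance, and with at least three components, we obtain matching bounds in all three parameters $k$, $d$ and $\eps$.

Our second contribution is the general principle behind this result. The usual way to combine $k$ hard instances of a testing problem gains a factor of $\sqrt k$. We show that superimposing them gains a factor of $k$. This statement does not refer to Gaussians, and uses the lower bound for a single instance as a black box.

\medskip
\noindent{\bf Related Work.}
Optimal bounds for discrete distributions are due to Paninski~\cite{Pan} for uniformity and to~\cite{CDVV} for closeness. Diakonikolas, Kane and Nikishkin extended them to structured distributions on the line. The difference of two univariate mixtures of $k$ Gaussians changes sign $O(k)$ times~\cite{MV}, so their testers use $O(\sqrt k/\eps^2)$ samples for identity~\cite{DKNa} and $O(k^{4/5}/\eps^{6/5}+\sqrt k/\eps^2)$ samples for closeness~\cite{DKNb}. In higher dimensions, testers that beat learning are known for axis-aligned histograms~\cite{DKP}, for product distributions~\cite{CDKS}, and for the covariance of a single Gaussian, where $\Theta(d/\eps^2)$ samples are needed~\cite{CM}. For general Gaussian mixtures, the best upper bound we know of comes from the learning algorithm of Ashtiani et al.~\cite{ABH}, which uses a nearly optimal $\tO(kd^2/\eps^2)$ samples.

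Three earlier lower bounds are close to ours. Diakonikolas, Kane and Stewart~\cite{DKS} showed that telling $\N(0,I)$ from an $\eps$-far mixture of two spherical Gaussians takes $\Omega(d/\eps^2)$ samples; see also~\cite{VA}. Diakonikolas and Kane~\cite{DK} proved an $\Omega(d^2)$ bound for robust covariance testing. Their hard instances are mixtures of two Gaussians, so the case of constant $k$ and small constant $\eps$ is essentially theirs. Banks et al.~\cite{BMV} located the detection threshold for $k$ spherical clusters with random centers, in the limit where $k$ is fixed and the sample size and $d$ grow proportionally. For well separated clusters their bound is of order $kd/\log k$. We know of no earlier bound of order $kd^2$, and of no bound nearly linear in $k$ in fixed dimension.

Our proofs use the second moment method~\cite{IS} with truncation. We take from~\cite{DK} the device of pairing opposite perturbations of the covariance, and from~\cite{DKS} the use of Hermite expansions for distributions with one hidden direction. Gauss quadrature is a standard way to match moments of mixtures~\cite{DKS,WY}. Our tester combines the compression scheme of~\cite{ABH} with pairwise tests in the style of Le~Cam and Birg\'e~\cite{Bir}.

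\medskip
\noindent{\bf Notation.}
We write $\G_{k,d}$ for the mixtures of at most $k$ nondegenerate Gaussians on $\R^d$, and $\gamma$ for $\N(0,I)$. Distributions are identified with their densities. We use
\[
\dtv(p,q)=\frac12\int|p-q|,\qquad \dhel(p,q)^2=\frac12\int(\sqrt p-\sqrt q)^2,\qquad \chi^2(p\,\|\,q)=\int\frac{(p-q)^2}{q},
\]
and recall that $\dhel^2\le\dtv\le\sqrt2\,\dhel$. Logarithms are natural unless a base is shown. The letters $c,C$ denote positive absolute constants that may change from line to line, and a tilde hides factors polylogarithmic in $kd/\eps$.

\medskip
\noindent{\bf Our Results.}
The main theorem determines the sample complexity at constant total variation distance.

\begin{theorem}\label{thm:main}
For all $k,d\ge2$ there is a $P\in\G_{k,d}$ such that, given samples from $Q\in\G_{k,d}$, distinguishing $Q=P$ from $\dtv(P,Q)\ge0.9$ requires $\Omega(kd^2/\log^2k)$ samples. Hence for every constant $\eps\in(0,0.9]$, identity and closeness testing for $\G_{k,d}$ at total variation distance $\eps$ have sample complexity $\widetilde\Theta(kd^2)$.
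\end{theorem}

When $d\ge C\log^2k$, the hard instances are well conditioned: every component has mean zero and a covariance with eigenvalues in $[0.9,1.1]$. In Hellinger distance we also obtain the dependence on $\eps$.

\begin{theorem}\label{thm:hel}
Let $k\ge3$, $d\ge2$ and $0<\eps\le1/3$. There is an algorithm that takes $\tO(kd^2/\eps^2)$ samples from $p,q\in\G_{k,d}$ and distinguishes $p=q$ from $\dhel(p,q)\ge\eps$ with probability at least $2/3$. Moreover, $\Omega(kd^2/(\eps^2\log^2k))$ samples are necessary, even if $p$ is known.
\end{theorem}

The next theorem shows that the linear dependence on $k$ is already present in the plane, and when the known distribution is the standard Gaussian.

\begin{theorem}\label{thm:normal}
Let $k\ge3$ and $0<\eps\le0.9$. Given samples from $Q\in\G_{k,d}$, distinguishing $Q=\gamma$ from $\dtv(\gamma,Q)\ge\eps$ requires $\Omega(kd/\eps^2)$ samples if $d\ge3$, and $\Omega(k/(\eps^2\sqrt{\log k}))$ samples if $d=2$.
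\end{theorem}

Thus in every fixed dimension $d\ge2$, both problems have sample complexity $\widetilde\Theta(k/\eps^2)$ in total variation distance. We do not settle the total variation problem when $d$ is large and $\eps$ is small. There, for $k\ge3$, our bounds are $\widetilde\Omega(kd^2/\eps+kd/\eps^2)$ and $\tO(kd^2/\eps^2)$. All of our results concern sample complexity, and the tester of Theorem~\ref{thm:hel} takes exponential time.

\medskip
\noindent{\bf The direct sum approach.}
Let $p$ be a random distribution with mean $P$, and suppose that $n$ samples from $p$ look like $n$ samples from $P$. If we place $k$ independent copies of this instance on disjoint parts of the domain, a tester can run a weak test on each part and add up the results. Typically $\sqrt k\,n$ samples then suffice. We instead place the copies on top of each other, so that the tester does not know which copy produced a sample.

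Write $\Pi_m(q)$ for the law of an unordered sample from $q$ whose size is Poisson with mean $m$. A \emph{prior} is a random density $p$ on a measure space, with mean $P=\E p$, for which $\int p^2/P$ is a bounded random variable. The size of this bound plays no role.

\begin{theorem}\label{thm:sum}
Let $p$ be a prior with mean $P$, and let $Q=\frac1k\sum_{i=1}^kp_i$, where the $p_i$ are independent copies of $p$. Suppose that $\chi^2(\E[p^{\otimes n}]\,\|\,P^{\otimes n})\le1$ for an integer $n\ge\max\{2,\log k\}$. Then
\[
\dtv\big(\E\,\Pi_m(Q),\,\Pi_m(P)\big)\le0.03\qquad\text{for all } m\le ckn .
\]
\end{theorem}

Averaging $k$ copies could of course bring $Q$ close to $P$. It does not if each copy lives mostly on a set of $P$-measure much smaller than $1/k$. In high dimension we achieve this by perturbing the covariance by about $\sqrt{\log k}$ in Frobenius norm, which still leaves $n\approx d^2/\log^2k$. In low dimension we use Gaussians that live on random slabs of width about $1/k$. Two such slabs almost always cross at a large angle and so overlap very little. Two intervals on the line cannot cross in this way, which explains why $d=1$ is different.

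\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:upper} gives the tester, and Section~\ref{sec:sum} proves the direct sum theorem. Section~\ref{sec:lb} contains the two constructions and completes the proofs of Theorems~\ref{thm:main}--\ref{thm:normal}.

\medskip
\noindent{\bf Remark.}
Our lower bounds use Poisson sample sizes, for two reasons. First, a sample with law $\Pi_m(\sum_iw_ip_i)$ is a union of independent samples with laws $\Pi_{mw_i}(p_i)$. Second, the density of $\Pi_m(q)$ with respect to $\Pi_m(P)$ at a sample $X$ is $\prod_{x\in X}q(x)/P(x)$. In particular,
\begin{equation}\label{eq:poi}
\chi^2\big(\Pi_m(q)\,\|\,\Pi_m(P)\big)=e^{m\chi^2(q\|P)}-1 .
\end{equation}

\section{Closeness testing in Hellinger distance}\label{sec:upper}

The tester uses a first batch of samples to build a finite list $\mathcal L$ of candidate densities. It then runs the following procedure on fresh samples.

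\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
Input: a list $\mathcal L$, samples $X_1,\dots,X_m$ from $p$, and samples $Y_1,\dots,Y_m$ from $q$.
\begin{enumerate}
\item For each pair $p',q'\in\mathcal L$, let $f=(p'-q')/(p'+q')$, with $0/0=0$, and compute
\[
Z_f=\sum_{i=1}^m\Big(D_i-\frac{D_i^2}{4}\Big),\qquad D_i=f(X_i)-f(Y_i).
\]
\item Output DIFFERENT if some $Z_f\ge m\eps^2/4$, and EQUAL otherwise.
\end{enumerate}
}}
\medskip

Since $\dtv\le\sqrt2\,\dhel$, the next proposition gives the upper bounds in both Theorem~\ref{thm:main} and Theorem~\ref{thm:hel}.

\begin{proposition}\label{prop:upper}
For $p,q\in\G_{k,d}$, the tester distinguishes $p=q$ from $\dhel(p,q)\ge\eps$ with probability at least $2/3$, using $\tO(kd^2/\eps^2)$ samples in total.
\end{proposition}

We build the list from the following result.

\begin{theorem}[\cite{ABH}, compression of Gaussians]\label{thm:compress}
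For every $d$ and $\eta\in(0,1)$ there are an integer $m_0=\tO(d)$ and a decoder, mapping $\tO(d)$ points of $\R^d$ and $\tO(d^2)$ bits to a density, with the following property. For every nondegenerate Gaussian $g$, with probability at least $2/3$, a sample of size $m_0$ from $g$ contains points that, together with suitable bits, decode to a density within total variation distance $\eta$ of $g$. Here the tildes hide factors polylogarithmic in $d/\eta$.
\end{theorem}

\begin{lemma}\label{lem:list}
From $\tO(kd/\eta)$ samples of $p\in\G_{k,d}$ one can build a list of $\exp(\tO(kd^2))$ densities that, with probability at least $0.95$, contains a $p'$ with $\dtv(p,p')\le3\eta$. Here the tildes hide factors polylogarithmic in $kd/\eta$.
\end{lemma}

\begin{proof}
Draw $C(k/\eta)m_0\log(2k)$ samples and run the decoder on all choices of sample points and bits. List all mixtures of $k$ outputs whose weights are multiples of $1/\lceil k/\eta\rceil$. This list has the stated size.

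Call a component of $p$ heavy if its weight is at least $\eta/k$. By a Chernoff bound, with probability $0.99$ every heavy component supplies $\lceil\log(100k)\rceil$ disjoint batches of $m_0$ samples. Given this, with probability $0.99$ every heavy component is within $\eta$ of some output. The heavy components, the light components and the rounding of the weights each contribute at most $\eta$ to the error.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $\beta=\eps^2/100$. Let $\mathcal L$ be the union of the lists for $p$ and $q$ with $\eta=\beta/3$, and let $m=\lceil C\log(2|\mathcal L|)/\eps^2\rceil$.

If $p=q$, each $D_i$ is symmetric, so $\E e^{D_i/2-D_i^2/8}=\E[\cosh(D_i/2)e^{-D_i^2/8}]\le1$. Thus $\E e^{Z_f/2}\le1$, and the tester errs with probability at most $|\mathcal L|^2e^{-m\eps^2/8}\le0.1$.

Now let $\dhel(p,q)\ge\eps$. With probability at least $0.9$, the list contains $p',q'$ within total variation distance $\beta$ of $p,q$. For the corresponding $f$, put
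\[
\Delta=\int f\,(p'-q')=\int f^2\,(p'+q')\ \ge\ 2\dhel(p',q')^2\ \ge\ 2(\eps-2\sqrt\beta)^2\ \ge\ \eps^2 .
\]
As $|f|\le1$, we have $\E D_i\ge\Delta-4\beta$ and $\E D_i^2\le2(\Delta+2\beta)$. Each term of $Z_f$ therefore has mean at least $\Delta/2-5\beta\ge0.45\Delta$, and variance at most $\frac94\E D_i^2\le5\Delta$. Chebyshev's inequality gives $\Pr[Z_f<m\eps^2/4]\le125/(m\Delta)\le0.1$.
\end{proof}

\section{A direct sum theorem for mixtures}\label{sec:sum}

Fix a prior $p$ with mean $P$. For a density $q$ let $\varphi_q=q/P-1$, and define the \emph{overlap}
\[
R(q,q')=\langle\varphi_q,\varphi_{q'}\rangle_{L^2(P)}=\int\frac{qq'}{P}-1\ \ge\ -1 .
\]
For each fixed $q$ with $\varphi_q\in L^2(P)$, we have $\E R(p,q)=0$. Let $p_1,\dots,p_k,p'$ be independent copies of $p$, and put
\[
Q=\frac1k\sum_{i=1}^kp_i,\qquad F=R(Q,p')=\frac1k\sum_{i=1}^kR(p_i,p').
\]
The following lemma reduces indistinguishability to the moments of $F$. The plain second moment of the likelihood ratio can be dominated by the rare event that one component produces a large part of the sample. We discard that event, so that only the first $T$ moments matter. Fix $\delta=10^{-8}$.

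\begin{lemma}\label{lem:trunc}
Let $t>0$, $N\sim\Poi(t)$ and $T\in\{2,3,\dots\}\cup\{\infty\}$. If
\[
\Pr[N>T]\le\frac\delta k\qquad\text{and}\qquad\sum_{j=2}^T\frac{t^j}{j!}\,\big|\E F^j\big|\le\frac\delta k,
\]
then $\dtv(\E\,\Pi_{kt}(Q),\Pi_{kt}(P))\le0.03$.
\end{lemma}

\begin{proof}
Take $N$ independent of everything else, and define
\[
h(Q)=\E\big[\indic{N\le T}\big((1+F)^N-1\big)\,\big|\,Q\big].
\]
Since $(1+F)^N\ge1+NF$ and $\E[F\mid Q]=0$, we have $h\ge0$. Expanding the power and using $\E\binom Nj=t^j/j!$ gives $\E h\le\delta/k$. (For $T=\infty$, the expansion is justified because $F$ is bounded.) Call $Q$ \emph{good} if $h(Q)\le\sqrt\delta/k$. By Markov's inequality, $Q$ is good with probability at least $1-\sqrt\delta$.

Generate a sample $X$ with law $\E\,\Pi_{kt}(Q)$ by choosing $p_1,\dots,p_k$ and then drawing $N_i\sim\Poi(t)$ points from each $p_i$. Below, all densities and integrals are with respect to $\Pi_{kt}(P)$. Let $L_Q(X)=\prod_{x\in X}Q(x)/P(x)$. For an event $\mathcal E$ of this experiment, consider the measure $A\mapsto\Pr[X\in A\text{ and }\mathcal E]$. Denote its density by $\Lambda_1$ when $\mathcal E$ says that all $N_i\le T$, by $\Lambda_2$ when $\mathcal E$ says that $Q$ is good, and by $\Lambda$ when $\mathcal E$ says both. Then
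\[
\Lambda\le\min\{\Lambda_1,\Lambda_2\},\qquad\Lambda_2=\E[\indic{Q\text{ good}}L_Q],\qquad\int\Lambda\ge1-2\sqrt\delta .
\]
Fix a good $Q$. To compute $\int L_Q\Lambda_1$, we run an independent copy of the experiment. Its $k$ clusters are independent, and a point drawn from $p'$ contributes a factor with mean $\int p'Q/P=1+F$. Hence
\[
\int L_Q\Lambda_1=\Big(\E\big[\indic{N\le T}(1+F)^N\,\big|\,Q\big]\Big)^k\le(1+h(Q))^k\le e^{\sqrt\delta}\le1+2\sqrt\delta .
\]
Averaging over $Q$ gives $\int\Lambda^2\le\int\Lambda_1\Lambda_2\le1+2\sqrt\delta$, and so $\int(1-\Lambda)^2\le6\sqrt\delta$. Finally $\E L_Q\ge\Lambda$, so the total variation distance is
\[
\int(1-\E L_Q)_+\le\int|1-\Lambda|\le\sqrt6\,\delta^{1/4}\le0.03 .\qedhere
\]
\end{proof}

To bound the moments of $F$ we introduce the tensors $A_j=\E[\varphi_p^{\otimes j}]\in L^2(P^{\otimes j})$. They satisfy $A_0=1$, $A_1=0$ and $\|A_j\|^2=\E R(p,p')^j$. Therefore
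\begin{equation}\label{eq:chi}
\chi^2\big(\E[p^{\otimes n}]\,\|\,P^{\otimes n}\big)=\E\big(1+R(p,p')\big)^n-1=\sum_{j=2}^n\binom nj\|A_j\|^2 .
\end{equation}

\begin{lemma}\label{lem:moments}
If the quantity in \eqref{eq:chi} is at most $1$, then $|\E F^j|/j!\le\big(C/(n\sqrt k)\big)^j$ for $2\le j\le n$.
\end{lemma}

\begin{proof}
Every term in \eqref{eq:chi} is nonnegative and $\binom nj\ge(n/j)^j$, so $\|A_j\|\le(j/n)^{j/2}$ for $2\le j\le n$. Let $B_j=\E[\varphi_Q^{\otimes j}]$. Since $Q$ and $p'$ are independent, $\E F^j=\langle B_j,A_j\rangle$.

Expand $\varphi_Q^{\otimes j}=k^{-j}(\sum_l\varphi_{p_l})^{\otimes j}$. A term in which each $\varphi_{p_l}$ occurs $j_l$ times has expectation $A_{j_1}\otimes\dots\otimes A_{j_k}$, up to a permutation of the coordinates. By the triangle inequality, for every $z>0$,
\[
\frac{z^j\|B_j\|}{j!}\le\sum_{j_1+\dots+j_k=j}\ \prod_{l=1}^k\frac{(z/k)^{j_l}\|A_{j_l}\|}{j_l!}\le\Big(1+\sum_{i\ge2}\frac{i^{i/2}y^i}{i!}\Big)^k,\qquad y=\frac z{k\sqrt n}.
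\]
The expression in parentheses is at most $e^{Cy^2}$. To see this, use $i^{i/2}/i!\le(e/\sqrt i)^i$, bound each odd power by $y^{2r+1}\le y^{2r}+y^{2r+2}$, and note that the coefficient of $y^{2r}$ is then at most $C^r/r!$. Choosing $z=\sqrt{jkn}$ gives $\|B_j\|/j!\le e^{Cj}(jkn)^{-j/2}$. Multiplying by the bound on $\|A_j\|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We apply Lemma~\ref{lem:trunc} with $T=n$ and $t=m/k\le cn$. If $e^2c\le\delta$, then
\[
\Pr[N>n]\le t^n/n!\le(ec)^n\le\delta e^{-n}\le\delta/k .
\]
By Lemma~\ref{lem:moments}, the sum in Lemma~\ref{lem:trunc} is at most $\sum_{j\ge2}(Cc/\sqrt k)^j$. This is at most $\delta/k$ when $c$ is small enough.
\end{proof}

\section{Lower bounds}\label{sec:lb}

Both constructions produce an object of the following kind.

\begin{definition}
An \emph{$(m,\eps)$-hard pair} in $\G_{k,d}$ consists of a fixed $P\in\G_{k,d}$ and a random $Q\in\G_{k,d}$ such that $\Pr[\dtv(P,Q)\ge\eps]\ge0.98$ and $\dtv(\E\,\Pi_m(Q),\Pi_m(P))\le0.05$.
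\end{definition}

Given such a pair, testing identity to $P$ at distance $\eps$ requires more than $m/100$ samples. Indeed, suppose that a tester uses $s$ samples, with $1\le s\le m/100$. By Chebyshev's inequality, a Poisson sample of mean size $m$ has fewer than $s$ points with probability at most $0.02$. Run the tester on $s$ randomly chosen points of the sample, and reject if there are too few. This accepts $\Pi_m(P)$ with probability at least $2/3-0.02$ and $\E\,\Pi_m(Q)$ with probability at most $1/3+0.02$, a contradiction. The same argument applies when the distance between $P$ and $Q$ is measured by $\dhel$. A lower bound for identity testing also holds for closeness testing, since one can draw samples from a known $P$.

\subsection{Random covariances.}

Let $k\ge2$, and let $d\ge C_0\log^2k$ be even, where $C_0$ is a large constant. Put
\[
\ell=\lfloor k/2\rfloor,\qquad\lambda=500\log k,\qquad a=\sqrt{\lambda/d}\le0.1 .
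\]
Let $D$ be the diagonal matrix with $d/2$ entries equal to $1$ and $d/2$ entries equal to $-1$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\begin{enumerate}
\item Draw $U$ from the Haar measure on $SO(d)$, set $O=UDU^{T}$, and let
\[
p=\tfrac12\N(0,I+aO)+\tfrac12\N(0,I-aO).
\]
\item Let $Q$ be the average of $\ell$ independent copies of $p$.
\end{enumerate}
}}
\medskip

\begin{proposition}\label{prop:cov}
There is a mixture $P_0$ of $\lceil\log_2k\rceil$ centered spherical Gaussians, with variances in $[1-a,1+a]$, such that $(P_0,Q)$ is a $(ckd^2/\log^2k,\ 0.9)$-hard pair in $\G_{k,d}$.
\end{proposition}

We will use the following Gaussian integral (see~\cite{DK}), valid for symmetric matrices $A,B$ of operator norm less than $1$:
\begin{equation}\label{eq:det}
\int\frac{\N(0,I+A)\,\N(0,I+B)}{\gamma}=\det(I-AB)^{-1/2}.
\end{equation}
For $v$ uniform on the unit sphere, $(v^TDv)^2$ has the $\mathrm{Beta}(1/2,d/4)$ distribution. Hence $v^TDv$, which is symmetric, has even moments
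\begin{equation}\label{eq:beta}
\E(v^TDv)^{2r}=\prod_{i=0}^{r-1}\frac{2i+1}{d/2+2i+1}.
\end{equation}

The mean $P=\E p$ is a continuous mixture, so we cannot use it as the null hypothesis. Our first lemma compares it with $\gamma$ and replaces it by a finite mixture.

\begin{lemma}\label{lem:mean}
We have $P\ge\gamma/6$ everywhere, and $\int P^2/\gamma\le2$. Moreover, there is a $P_0$ of the form described in Proposition~\ref{prop:cov} with $\chi^2(P_0\|P)\le Ca^4/k^2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $s=a\,v^TDv$, and let $\gamma_s=\N(0,(1+s)I)$. For each $\xi\in\R^d$, the variables $\pm a\,\xi^TO\xi$ have the law of $s|\xi|^2$. Comparing characteristic functions shows that $P=\int\gamma_s\,d\nu(s)$.

Fix $x$. If $|s|\le d^{-1/2}$ and $s(|x|^2-d)\ge0$, then
\[
\log\frac{\gamma_s(x)}{\gamma(x)}=\frac{s|x|^2}{2(1+s)}-\frac d2\log(1+s)\ge\frac d2\Big(\frac s{1+s}-s\Big)\ge-1 .
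\]
Since $\nu$ is symmetric and $\E s^2\le2a^2/d$, these values of $s$ have probability at least $(1-2a^2)/2\ge0.49$. Thus $P\ge0.49\gamma/e\ge\gamma/6$.

By \eqref{eq:det}, $\int\gamma_s\gamma_{s'}/\gamma=(1-ss')^{-d/2}$. So for every finite signed measure $\mu$ on $[-a,a]$,
\begin{equation}\label{eq:series}
\int\frac{\big(\int\gamma_s\,d\mu(s)\big)^2}{\gamma}=\sum_{j\ge0}\binom{d/2+j-1}{j}\Big(\int s^j\,d\mu\Big)^2 .
\end{equation}
For $\mu=\nu$ the odd terms vanish. For even $j\ge2$, \eqref{eq:beta} gives $(\E s^j)^2\le\big(a^2j/(d/2+j)\big)^j$, while the binomial coefficient is at most $\big(e(d/2+j)/j\big)^j$. The $j$th term is therefore at most $(ea^2)^j$, and $\int P^2/\gamma\le2$.

Let $J=\lceil\log_2k\rceil$, and let $\nu_0$ be the $J$-point Gauss quadrature rule for $\nu$~\cite[Section 2.7]{DR}. It is a symmetric probability measure on $[-a,a]$ whose moments of order less than $2J$ agree with those of $\nu$. For even $j\ge2J$, the $2J$th derivative of $s^j$ is nonnegative, so the quadrature error formula gives $0\le\int s^jd\nu_0\le\int s^jd\nu$. Set $P_0=\int\gamma_s\,d\nu_0(s)$. Applying \eqref{eq:series} to $\nu_0-\nu$, we get
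\[
\chi^2(P_0\|P)\le6\int\frac{(P_0-P)^2}\gamma\le6\sum_{j\ge2J}(ea^2)^j\le Ca^44^{-J}\le\frac{Ca^4}{k^2}.\qedhere
\]
\end{proof}

In particular $p$ is a prior, by \eqref{eq:det} and the bound $P\ge\gamma/6$. We next verify the hypothesis of the direct sum theorem. The reason for pairing $+aO$ with $-aO$ is that it cancels the leading term of the overlap.

\begin{lemma}\label{lem:one}
For a small enough constant $c_1>0$ and $n=\lfloor c_1/a^4\rfloor$, we have $\chi^2(\E[p^{\otimes n}]\,\|\,P^{\otimes n})\le1$.
\end{lemma}

\begin{proof}
Let $p'$ be an independent copy of $p$, built from $O'$, and let $K=\int pp'/\gamma$. By rotation invariance, the law of $K$ given $O'$ does not depend on $O'$. It follows that $\int(p-P)(p'-P)/\gamma=K-\E K$. Since $P\ge\gamma/6$,
\begin{equation}\label{eq:compare}
\|A_j\|^2=\int\frac{\big(\E[(p-P)^{\otimes j}]\big)^2}{P^{\otimes j}}\le6^j\int\frac{\big(\E[(p-P)^{\otimes j}]\big)^2}{\gamma^{\otimes j}}=6^j\,\E(K-\E K)^j .
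\end{equation}

Fix $O'$ and let $W=OO'$, an orthogonal matrix. By \eqref{eq:det}, $K$ is the average of the two numbers $\det(I\pm a^2W)^{-1/2}$. Expanding the logarithm of the determinant gives
\[
K=e^{X}\cosh Y,\qquad X=\sum_{r\ge2\text{ even}}\frac{a^{2r}\tr W^r}{2r},\qquad Y=\sum_{r\ge1\text{ odd}}\frac{a^{2r}\tr W^r}{2r}.
\]
In the Frobenius norm, $U\mapsto O$ is $2$-Lipschitz and $O\mapsto\tr W^r$ is $r\sqrt d$-Lipschitz. As functions of $U$, therefore, $Y$ is $2a^2\sqrt d$-Lipschitz and $X$ is $2a^4\sqrt d$-Lipschitz. An $L$-Lipschitz function $f$ on $SO(d)$ satisfies $\Pr[|f-\E f|\ge y]\le2e^{-cdy^2/L^2}$~\cite[Theorem 5.17]{Mec}. Also $\E Y=0$, because $-O$ has the same law as $O$. Writing $X_0=X-\E X$, we conclude that
\[
\Pr[|Y|\ge a^2y]\le2e^{-cy^2},\qquad\Pr[|X_0|\ge a^4y]\le2e^{-cy^2}.
\]

Write $\|\cdot\|_j$ for the $L^j$ norm of a random variable. From $|e^x\cosh y-1|\le(|x|+y^2)e^{|x|+|y|}$ and the Cauchy--Schwarz inequality, for $2\le j\le a^{-4}$,
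\[
\|e^{X_0}\cosh Y-1\|_j\le\big\||X_0|+Y^2\big\|_{2j}\,\big\|e^{|X_0|+|Y|}\big\|_{2j}\le Ca^4j\,e^{Ca^4j}\le Ca^4j .
\]
By Jensen's inequality and Lemma~\ref{lem:mean}, $e^{\E X}\le\E K=\int P^2/\gamma\le2$. Hence
\[
\|K-\E K\|_j\le2\|K-e^{\E X}\|_j\le Ca^4j .
\]
By \eqref{eq:chi} and \eqref{eq:compare}, the divergence is at most $\sum_{j=2}^n(en/j)^j(Ca^4j)^j\le\sum_{j\ge2}(Cc_1)^j\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
We first show that $Q$ is always far from $P_0$. Let $O_1,\dots,O_\ell$ be the matrices that define $Q$, and let
\[
S=\bigcup_{i=1}^\ell\Big\{x:\ |x^TO_ix|\ge\frac a2|x|^2\Big\}.
\]
By \eqref{eq:beta}, the moments of $v^TDv$ are at most those of $\N(0,2/d)$. Since $P_0$ is rotation invariant, a Chernoff bound gives $P_0(S)\le2\ell e^{-a^2d/16}\le k^{-30}$. Under $\N(0,I\pm aO_i)$, the quadratic form $\pm x^TO_ix-\frac a2|x|^2$ has mean $ad/2$ and variance at most $4d$. It is negative with probability at most $16/\lambda<0.05$. Thus $Q(S)\ge0.95$ and $\dtv(P_0,Q)\ge0.9$.

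The integer $n=\lfloor c_1d^2/\lambda^2\rfloor$ of Lemma~\ref{lem:one} is at least $\max\{2,\log k\}$ if $C_0$ is large enough. Let $m=c_2\ell n$ for a small constant $c_2$, so that $m=\Omega(kd^2/\log^2k)$. Theorem~\ref{thm:sum}, applied with $\ell$ copies, gives $\dtv(\E\,\Pi_m(Q),\Pi_m(P))\le0.03$. By Lemma~\ref{lem:mean} we have $m\,\chi^2(P_0\|P)\le Cc_2$, so \eqref{eq:poi} gives $\dtv(\Pi_m(P_0),\Pi_m(P))\le0.02$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Random slabs.}

We now write $\gamma$ as an average of Gaussians that are very thin in one direction. The obvious way is to give each thin Gaussian a normally distributed offset. This fails, because points from a slab far from the origin stand out against the background. We instead reveal the offset gradually along a Brownian path, as in stochastic localization~\cite{Eld}, and stop if it becomes large. Stopping keeps the average exactly equal to $\gamma$.

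Let $k\ge3$, $d\ge2$ and $0<\eps\le0.9$. Put $\ell=\lfloor(k-1)/2\rfloor$, $\sigma=1/(200\ell)$ and $\eta=\eps/0.9$. Let $V=1$ if $d\ge3$, and $V=\log k$ if $d=2$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\begin{enumerate}
\item Run a standard Brownian motion $(B_t)$ until it hits $\pm4$ or until time $1-\sigma^2$, whichever comes first. Let $\tau$ be this time and $b=B_\tau$.
\item Draw an independent uniform unit vector $u\in\R^d$, and let
\[
p=\tfrac12\N(bu,\,I-\tau uu^T)+\tfrac12\N(-bu,\,I-\tau uu^T).
\]
\item Let $Q=(1-\eta)\gamma+\frac\eta\ell\sum_{i=1}^\ell p_i$, where the $p_i$ are independent copies of $p$.
\end{enumerate}
}}
\medskip

The following proposition proves Theorem~\ref{thm:normal}.

\begin{proposition}\label{prop:slab}
The pair $(\gamma,Q)$ is $(ckd/(\eps^2\sqrt V),\ \eps)$-hard in $\G_{k,d}$.
\end{proposition}

By the strong Markov property, $B_1$ has law $\N(b,1-\tau)$ given the path up to time $\tau$. Since $B_1\sim\N(0,1)$, we have
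\begin{equation}\label{eq:exact}
\E[p\mid u]=\gamma .
\end{equation}
Overlaps in this subsection are taken with respect to $P=\gamma$. In the plane, the case $j=2$ of the next lemma is in essence C\'ordoba's $L^2$ estimate for overlapping tubes~\cite{Cor}.

\begin{lemma}\label{lem:slab}
The random density $p$ is a prior. For every possible value $p'$ of $p$ and every $j\ge2$,
\[
\E|R(p,p')|^j\le V\,(Cj/d)^j\,\ell^{\,j-2}.
\]
\end{lemma}

\begin{proof}
Let $p'$ have parameters $\tau',b',u'$, and put $\rho=\langle u,u'\rangle$ and $r=\rho\sqrt{\tau\tau'}$. Let $H_i$ be the Hermite polynomials, orthonormal for $\N(0,1)$. Mehler's formula states that for $|z|<1$,
\[
\sum_{i\ge0}z^iH_i(x)H_i(y)=\frac1{\sqrt{1-z^2}}\exp\Big(\frac{2zxy-z^2(x^2+y^2)}{2(1-z^2)}\Big).
\]
It shows that the ratio of $\N(bu,I-\tau uu^T)$ to $\gamma$ at $x$ is $\sum_i\tau^{i/2}H_i(b/\sqrt\tau)H_i(\langle u,x\rangle)$. Under $\gamma$, the product $H_i(\langle u,x\rangle)H_l(\langle u',x\rangle)$ has mean $\rho^i\indic{i=l}$. A second use of the formula, followed by averaging over the signs of $b$ and $b'$, gives
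\begin{equation}\label{eq:mehler}
1+R(p,p')=\frac1{\sqrt{1-r^2}}\exp\Big(-\frac{\rho^2(\tau'b^2+\tau b'^2)}{2(1-r^2)}\Big)\cosh\Big(\frac{\rho bb'}{1-r^2}\Big).
\end{equation}

Let $w=\max\{\sqrt{1-\rho^2},\sigma\}$, so that $1-r^2\ge w^2$. Since $\rho^2(\tau'b^2+\tau b'^2)\ge2|r|\,|\rho bb'|$, the last two factors in \eqref{eq:mehler} have product at most $\exp(|\rho bb'|/(1+|r|))\le e^{16}$. We thus have three bounds on $R=R(p,p')$:
\[
|R|\le e^{16}/w,\qquad|R|\le C\rho^2\ \text{ if }|\rho|\le1/2,\qquad\E\big[\,|R|\ \big|\ u\,\big]\le2 .
\]
The second follows from \eqref{eq:mehler} and $|b|,|b'|\le4$. The third follows from \eqref{eq:exact} and $R\ge-1$. The first, with $p'=p$, shows that $p$ is a prior. Using the second bound when $|\rho|\le1/2$ and the other two when $|\rho|>1/2$, we obtain
\[
\E\big[\,|R|^j\ \big|\ u\,\big]\le(C\rho^2)^jw^{1-j}\le C^j\sigma^{2-j}\,\frac{\rho^{2j}}w .
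\]

It remains to average over $u$. If $d=2$, then $\sqrt{1-\rho^2}=|\sin\alpha|$ for a uniform angle $\alpha$, so $\E[\rho^{2j}/w]\le C\log(1/\sigma)\le C\log k$. If $d\ge3$, then $\rho$ has density $\kappa_d(1-\rho^2)^{(d-3)/2}$ for a normalizing constant $\kappa_d$. Dividing by $\sqrt{1-\rho^2}$ gives the corresponding density in dimension $d-1$, multiplied by $\kappa_d/\kappa_{d-1}\le\kappa_{d+1}/\kappa_{d-1}=(d-1)/(d-2)\le2$. Hence
\[
\E\Big[\frac{\rho^{2j}}w\Big]\le2\prod_{i=0}^{j-1}\frac{2i+1}{d-1+2i}\le2\Big(\frac{3j}d\Big)^j .
\]
In both cases the lemma follows, since $1/\sigma=200\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
The mixture $Q$ has at most $2\ell+1\le k$ components. Call $p_i$ \emph{thin} if $\tau_i=1-\sigma^2$. This fails with probability at most $2e^{-8}<10^{-3}$, so with probability at least $0.98$, at least $95\%$ of the $p_i$ are thin. In that case let $S$ be the union of the slabs $\{x:|\langle u_i,x\rangle\pm b_i|\le3\sigma\}$ over the thin $p_i$. Then
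\[
\gamma(S)\le2\ell\cdot\frac{6\sigma}{\sqrt{2\pi}}<0.03,\qquad\frac1\ell\sum_{i=1}^\ell p_i(S)\ge0.95\cdot0.99>0.94 .
\]
Thus $\dtv(\gamma,Q)\ge0.9\eta=\eps$.

Next, $Q$ is the average of $\ell$ independent copies of the prior $(1-\eta)\gamma+\eta p$. This prior has mean $\gamma$ and overlaps $\eta^2R(p,p')$. We apply Lemma~\ref{lem:trunc} to it, with $\ell$ copies, $T=\infty$ and $t=c_3d/(\eta^2\sqrt V)$. Given $p'$, the variable $F$ is an average of $\ell$ independent variables of mean zero. Expanding its powers and using Lemma~\ref{lem:slab} together with $j^j/j!\le e^j$, we get
\[
1+\sum_{j\ge2}\frac{t^j}{j!}|\E F^j|\le\Big(1+\sum_{j\ge2}\frac{(t\eta^2/\ell)^j}{j!}\,V\Big(\frac{Cj}d\Big)^j\ell^{\,j-2}\Big)^{\ell}\le\Big(1+\frac1{\ell^2}\sum_{j\ge2}(Cc_3)^j\Big)^{\ell}.
\]
The right side is at most $1+\delta/\ell$ if $c_3$ is a small enough constant. So $\dtv(\E\,\Pi_m(Q),\Pi_m(\gamma))\le0.03$ for $m=\ell t=\Omega(kd/(\eps^2\sqrt V))$.
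\end{proof}

\subsection{Completing the proofs.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Proposition~\ref{prop:upper}, or from~\cite{ABH}. For the lower bound, we give an $(m,0.9)$-hard pair with $m=\Omega(kd^2/\log^2k)$ for all $k,d\ge2$.

If $d\ge C_0\log^2k+1$, we use Proposition~\ref{prop:cov}. When $d$ is odd, we apply it in dimension $d-1$ and append an independent standard Gaussian coordinate. If $d<C_0\log^2k+1$ and $k\ge3$, we use Proposition~\ref{prop:slab} with $\eps=0.9$, since $kd/\sqrt V=\Omega(kd^2/\log^2k)$ in this range. In the remaining case $k=2$ and $d$ is bounded. Any two Gaussians at distance at least $0.9$ then form a $(0.01,0.9)$-hard pair, because the sample is empty with probability at least $0.99$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hel}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $(P,Q)$ be the $(m,0.9)$-hard pair in $\G_{k-1,d}$ from the previous proof, and let $\eta=6\eps^2<1$. The densities of $P$ and $Q$ are bounded in terms of $k$ and $d$, so there is a fixed ball $B$ with $Q(B)\le0.01$ for every value of $Q$. Choose a Gaussian $g$ with mass at most $0.01\eta$ outside $B$, and set
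\[
P'=(1-\eta)g+\eta P,\qquad Q'=(1-\eta)g+\eta Q .
\]
Both lie in $\G_{k,d}$. If $\dtv(P,Q)\ge0.9$, there is a set $S$ with $Q(S)\ge0.9$ and $P(S)\le0.1$. Then $Q'(S\setminus B)\ge0.89\eta$ and $P'(S\setminus B)\le0.11\eta$, so
\[
\dhel(P',Q')^2\ge\tfrac12\big(\sqrt{0.89}-\sqrt{0.11}\big)^2\eta\ge\eta/6=\eps^2 .
\]
Adding an independent sample with law $\Pi_{m(1-\eta)/\eta}(g)$ turns $\Pi_m(P)$ into $\Pi_{m/\eta}(P')$, and $\Pi_m(Q)$ into $\Pi_{m/\eta}(Q')$. Hence $\dtv(\E\,\Pi_{m/\eta}(Q'),\Pi_{m/\eta}(P'))\le0.05$. Testing identity to $P'$ therefore requires $\Omega(m/\eta)=\Omega(kd^2/(\eps^2\log^2k))$ samples.
\end{proof}

Since $\dtv(P',Q')=\eta\,\dtv(P,Q)$, the same argument with $\eta=\eps/0.9$ gives the bound $\widetilde\Omega(kd^2/\eps)$ for total variation distance that was stated in the introduction.

\end{document}
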